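\documentclass[aps,prb,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{A complete criterion for nonlinear caging in All-Bands-Flat lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which tight-binding networks keep every compact excitation compact under a Kerr nonlinearity. The answer holds for any dimension, number of bands and finite hopping range, and needs neither periodicity nor a detangled basis. Caging occurs if and only if each finite set of sites lies in the span of finitely many non-overlapping compact modes of constant modulus, with the span preserved by the hopping. More precisely, we identify the exact set of sites reached by almost every excitation of a sufficiently thick region. As a consequence, Kerr caging implies caging for every on-site nonlinearity. We prove that connected two band lattices cage only if they are one-dimensional ladders of Creutz type, and that $d+1$ bands suffice in dimension $d$. The latter lattices confine excitations to simplices. They show that the pairing condition of Danieli, Andreanov, Mithun and Flach is not necessary for caging.
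\end{abstract}

\maketitle

\section{Introduction}

Localization by wave interference is a linear effect, and interactions tend to undo it. In disordered lattices, for instance, a classical nonlinearity couples the Anderson modes and wave packets are observed to spread.~\cite{laptyeva} It is therefore natural to ask which localizing media are immune to nonlinearity.

Flatband lattices offer a setting where this question is sharp.~\cite{leykam} In an \emph{all bands flat} (ABF) lattice with finite-range hopping, a compact state never leaves a finite region. The standard examples are the Aharonov-Bohm cages~\cite{vidal} and the Creutz ladder.~\cite{creutz} For the diamond chain, this confinement was shown to survive a Kerr nonlinearity.~\cite{gligoric,diliberto}

The general problem was taken up by Danieli, Andreanov, Mithun and Flach.~\cite{danieli} They showed that one-dimensional ABF lattices can be detangled into decoupled sites by local unitary transformations (see also Ref.~\onlinecite{sathe}). For lattices that admit such a basis they gave a \emph{pairing condition}: the four unit cell indices of every quartic term must be equal in pairs. This condition is sufficient for caging. Its necessity was argued by excluding accidental cancellations, and by assuming that an excitation which starts to grow keeps growing. They solved the condition for two band chains with nearest neighbor hopping, and proposed two-dimensional examples with two and five bands. To our knowledge it has remained the only general criterion; see Refs.~\onlinecite{review,iubini} for later work.

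In this work we prove a criterion that is necessary and sufficient on every network, with no assumption about cancellations. It follows from an exact description of the sites that an excitation reaches. We then classify the caging two band lattices for all dimensions and hopping ranges, and find that the two-dimensional two band model of Ref.~\onlinecite{danieli} does not cage. Finally we construct caging lattices with $d+1$ bands which, for $d\geq2$, violate the pairing condition in every detangled basis.

\section{Cages}
\label{sec:cages}

Let $\Gamma$ be a finite or countable set of sites. Let $H$ be a Hermitian matrix on $\Gamma$ with bounded entries and a bounded number of nonzero entries per row. Two sites $x\neq y$ are neighbors, and form a bond, if $H_{xy}\neq0$. Connectedness and distance refer to this graph. We study
\begin{equation}
i\dot\psi=H\psi+U N(\psi),\qquad N(\psi)=|\psi|^2\psi ,
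\label{eq:dnls}
\end{equation}
with real $U\neq0$. Products of states are taken site by site. The right-hand side is a continuous polynomial map of $\ell^2(\Gamma)$ and the norm is conserved, so solutions are unique, global and real analytic in $t$.

A state is \emph{compact} if its support is finite, and $\delta_x$ is the unit state on site $x$. The network has \emph{nonlinear caging} if, for every compact $\psi(0)$, some finite set contains $\supp\psi(t)$ for all $t\geq0$. This set may depend on $\psi(0)$ in any way.

We call a complex linear space $W$ of compact states a \emph{cage} if
\begin{equation}
HW\subseteq W,\qquad N(W)\subseteq W .
\end{equation}
Its support is the union of the supports of its elements, and the cage is \emph{finite} if this support is finite. Intersections of cages are cages. Hence for each $S\subseteq\Gamma$ there is a smallest cage $W(S)$ containing all $\delta_x$ with $x\in S$.

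Cages have a rigid form. Call a compact state $e\neq0$ \emph{homogeneous} if $|e_x|=1$ on its support.

\begin{lemma}\label{lem:blocks}
A linear space $W$ of compact states satisfies $N(W)\subseteq W$ if and only if it is spanned by homogeneous states with disjoint supports. In that case $\phi\chi^*\psi\in W$ for all $\phi,\chi,\psi\in W$.
\end{lemma}

The elementary proof is in Appendix~\ref{app:blocks}. We call these supports the \emph{blocks} of $W$. A cage is thus a family of disjoint finite blocks $B_j$, with a phase factor $e_x$ on each of their sites, such that
\begin{equation}
\sum_{y\in B_j}H_{xy}e_y=
\begin{cases}
M_{ij}\,e_x, & x\in B_i,\\
0, & x\text{ in no block},
\end{cases}
\label{eq:equitable}
\end{equation}
for some numbers $M_{ij}$. It contains $\delta_x$ exactly when $\{x\}$ is a block.

Equation~\eqref{eq:equitable} is a version with phases of an equitable partition.~\cite{godsil} It is well known that such partitions give invariant subspaces of nonlinear networks.~\cite{stewart,aguiar,nijholt} In flatband physics, equitable partitions have been used to build compact eigenstates,~\cite{rontgen} homogeneous eigenstates to build compact breathers,~\cite{breathers} and local permutation symmetries to obtain conserved quantities of Hubbard models.~\cite{tovmasyan} Our main result is the converse: for the single equation~\eqref{eq:dnls}, no other mechanism produces nonlinear caging.

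\section{Nonlinear interactions: exact reach and caging}

\subsection{The caging criterion}

Call a finite connected set $S$ \emph{thick} if, for some bond, it contains all sites within distance three of either end of that bond.

\begin{theorem}\label{th:reach}
Let $S$ be thick. Every solution of Eq.~\eqref{eq:dnls} with $\supp\psi(0)\subseteq S$ stays supported in $\supp W(S)$. For Lebesgue almost every $\psi(0)\in\C^S$,
\begin{equation}
\supp\psi(t)=\supp W(S)
\end{equation}
for all $t$ outside a countable set.
\end{theorem}

The inclusion holds because the closure of $W(S)$ is invariant under both terms of Eq.~\eqref{eq:dnls}. The difficulty is the equality. The flow involves only the sum of the two terms, so trajectories might stay on a curved invariant set where hopping and nonlinearity cancel on some site to all orders in time.

The idea that rules this out is to use one bond of $S$ as a drive. The vanishing of an amplitude is a family of polynomial identities, which persist when $\psi$ and $\psi^*$ are treated as independent. We send two amplitudes on the bond to infinity. The bond then exerts forces on its neighbors whose time integrals are transcendental, so no polynomial identity can balance them. The identities must therefore be insensitive to shifts along these forces. Commutators with the equation of motion spread this insensitivity over all of $W(S)$. The full proof is in Appendix~\ref{app:main}.

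\begin{theorem}\label{th:criterion}
The following are equivalent.
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:dnls} has nonlinear caging for some $U\neq0$.
\item[(ii)] For every finite $S$, the cage $W(S)$ is finite. That is, Eq.~\eqref{eq:equitable} has a solution with finitely many blocks in which each site of $S$ is a block.
\item[(iii)] The equation $i\dot\psi_x=(H\psi)_x+g(t,|\psi_x|^2)\psi_x$ has nonlinear caging for every real $C^1$ function $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). The density is constant on each block, so the equation in (iii) restricts to a norm-conserving equation on $W(S)$. Uniqueness of solutions gives (iii), which contains (i).

Assume (i). By Theorem~\ref{th:reach}, $W(S)$ is finite for every thick $S$. In a connected component with at least two sites, each finite set lies in a thick set. An isolated site spans a cage, and a sum of cages in different components is a cage. This gives (ii).
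\end{proof}

For a periodic lattice, (ii) forces all bands to be flat. Indeed, the characteristic polynomial of $H$ on the cage of one unit cell, evaluated at $H$, annihilates that cell. By translation it annihilates every cell, so $H$ has finite spectrum.

\subsection{Two band networks}
\label{sec:two}

Let $H$ be $\Z^d$-periodic, $d\geq1$, with two sites $a_n,b_n$ per cell and any finite hopping range. Define the modes
\begin{equation}
p_n=\frac{\delta_{a_n}+\delta_{b_n}}{\sqrt2},\qquad
f_n=\frac{\delta_{a_n}-\delta_{b_n}}{\sqrt2}.
\end{equation}

\begin{theorem}\label{th:two}
A connected two band lattice has nonlinear caging if and only if $d=1$ and, after a shift of the labels of the $b$ sites and a constant change of their phase,
\begin{equation}
\begin{aligned}
Hp_n&=(E_0+\mu)p_n+Jf_{n+s},\\
Hf_n&=(E_0-\mu)f_n+J^*p_{n-s},
\end{aligned}
\label{eq:ladder}
\end{equation}
with real $E_0,\mu$, complex $J\neq0$ and $s=\pm1$.
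\end{theorem}

The ladders~\eqref{eq:ladder} are the family $|z_1|=|w_1|$ found in Ref.~\onlinecite{danieli}, which includes the Creutz ladder. They cage because the modes $p_n,f_{n+s}$ with $|n|\leq L$ span a finite cage. The new statement is that neither longer hopping nor higher dimension adds any other case. It is proved in Appendix~\ref{app:two}.

In particular, the two-dimensional two band model with diagonal hopping in Sec.~III\,C of Ref.~\onlinecite{danieli} is connected, and therefore does not cage. Its hopping between rows only links the $p$ modes of one row to the $f$ modes of one adjacent row. Excitations are thus confined to a strip, but their support along the strip is in general infinite.

\subsection{More bands and higher dimensions}

We now construct caging lattices on $\Z^d$ with $\nu=d+1$ sites $(n,j)$ per cell, $j=0,\dots,d$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors and $\mathbf e_0=0$. In each cell take the Fourier modes
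\begin{equation}
f_{n,l}=\frac1{\sqrt\nu}\sum_{j=0}^{d}e^{2\pi i jl/\nu}\,\delta_{(n,j)},\qquad l=0,\dots,d .
\end{equation}
For $r\in\Z^d$, let the cluster $C_r$ be the span of the $\nu$ modes $f_{r-\mathbf e_l,l}$. We let $H$ act on each cluster by the same matrix:
\begin{equation}
Hf_{r-\mathbf e_m,m}=\sum_{l}h_{lm}f_{r-\mathbf e_l,l},\qquad h_{lm}=1+l\,\delta_{lm}.
\label{eq:simplex}
\end{equation}
This lattice is produced by the ABF generator of Ref.~\onlinecite{danieli}. Its flatband energies are the $\nu$ distinct roots of $\sum_l(E-l)^{-1}=1$. The eigenvectors of $h$ have the nonzero entries $(E-l)^{-1}$, so any one mode of a cluster generates the whole cluster under $H$.

\begin{theorem}\label{th:simplex}
The lattice~\eqref{eq:simplex} is connected and has nonlinear caging. For $d\geq2$ there is no uniform bound on the distance that compact excitations travel from their initial support, and the pairing condition fails in every detangled basis.
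\end{theorem}

\begin{proof}
The vectors $\mathbf e_l-\mathbf e_m$ with $l\neq m$ are distinct. Hence every site of cell $n$ is a neighbor of every site of cell $n+\mathbf e_l-\mathbf e_m$, and the lattice is connected.

Consider the simplex
\[
T_L=\Big\{r\in\Z^d:\ r_i\geq-L\ \text{for all }i,\ \sum_ir_i\leq L\Big\}.
\]
The modes of cell $n$ belong to the clusters $n+\mathbf e_l$. If two of these points lie in $T_L$, then $n_i\geq-L$ for all $i$ and $\sum_in_i+1\leq L$, so all of them do. Thus the $H$-invariant space $\bigoplus_{r\in T_L}C_r$ contains none, one or all of the modes of each cell. A single mode has constant modulus, so this space is a finite cage. These cages exhaust the lattice as $L\to\infty$, and Theorem~\ref{th:criterion} gives caging.

Let $d\geq2$, and let a cage contain all states on the cells $n$ and $n+\mathbf e_1$. It then contains the clusters $n+\mathbf e_2$ and $n+\mathbf e_2+\mathbf e_1$, and with them the modes $0$ and $1$ of the cell $n'=n+\mathbf e_2$. Since $f_{n',l+1}^2f_{n',l}^*\propto f_{n',l+2}$, it contains all states on $n'$. By iteration, the cage of the row of cells $0,\mathbf e_1,\dots,L\mathbf e_1$ contains the cell $L\mathbf e_2$. The sites within distance three of this row form a thick set. By Theorem~\ref{th:reach}, almost every excitation of that set reaches the cell $L\mathbf e_2$, whose distance from it grows without bound with $L$.

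Under the pairing condition, an empty detangled cell stays empty. The detangling transformation has finite range, so every excitation would stay within a fixed distance of its initial support. This is a contradiction.
\end{proof}

Theorems~\ref{th:two} and~\ref{th:simplex} show that the least number of bands of a connected caging lattice with $d=2$ is exactly three. (A lattice with one band, which must be flat, has no bonds.)

The criterion also settles the dice lattice of Ref.~\onlinecite{vidal}. Its hubs form a triangular lattice, and each triangle carries a rim site linked to its three hubs. Suppose that a cage contains all states on the hubs $x,y,z$ and the rim site $r$ of one triangle. The state $(H\delta_x)|H\delta_y|^2$ is supported exactly on $r$ and on the rim site $r'$ across the edge $xy$. So the cage contains $\delta_{r'}$, and $H\delta_{r'}$ supplies the third hub of the new triangle. Repeating this step covers the plane. Hence the dice lattice has no nonlinear caging at any magnetic flux.

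\section{Discussion and outlook}

We showed that nonlinear caging is equivalent to the algebraic condition~\eqref{eq:equitable} on the hopping matrix. The condition involves neither the strength nor the form of the on-site nonlinearity. It leaves one family of connected two band lattices. In higher dimensions it allows a kind of caging in which an excitation grows over a distance comparable to its own size and then stops.

Our results concern exact supports. When caging fails, almost every excitation of a suitable finite set acquires infinite support, but we give no estimate of how much norm is transported or how fast. We also do not address the conjecture of Ref.~\onlinecite{danieli} that all ABF lattices can be detangled, since the criterion does not need it. Finally, we proved that $d+1$ is the least number of bands only for $d=1,2$. Whether this holds in every dimension is left open.

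\appendix

\section{Structure of cages}
\label{app:blocks}

We prove Lemma~\ref{lem:blocks}. A span of disjoint homogeneous states is clearly preserved by $N$. Conversely, let $N(W)\subseteq W$. The coefficient of $s^*t$ in $N(\phi+s\chi+t\psi)$ is $2\phi\chi^*\psi$, so $W$ contains these products. In particular it contains $|\psi|^{2k}\psi$ for all $k$. By interpolation it contains the restriction of $\psi$ to each level set of $|\psi|$.

For $x\in\supp W$, choose a homogeneous $e\in W$ whose support $B$ contains $x$ and is as small as possible. For $\psi\in W$, the state $|e|^2(\psi-\psi_xe/e_x)$ lies in $W$ and is supported in $B\setminus\{x\}$. If it were nonzero, there would be a homogeneous $e'\in W$ supported there, and $e-|e'|^2e$ would contradict minimality. So every $\psi\in W$ is proportional to $e$ on $B$. Two such sets $B$ are therefore equal or disjoint, and the corresponding states $e$ span $W$. \hfill$\square$

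\section{The reach of an excitation}
\label{app:main}

Here we prove Theorem~\ref{th:reach}. An ideal is called \emph{stable} under a derivation if the derivation maps it into itself.

\subsection{Algebraic formulation}

On the polynomial ring in the variables $u_x,v_x$, $x\in\Gamma$, define the derivation $X$ by
\begin{equation}
Xu_x=(Hu)_x+u_x^2v_x,\quad Xv_x=-(H^Tv)_x-u_xv_x^2 .
\label{eq:X}
\end{equation}
With $u=\psi$ and $v=U\psi^*$, Eq.~\eqref{eq:dnls} reads $d/dt=-iX$. In each ring used below, $P$ denotes the prime ideal generated by the $u_x,v_x$ with $x\notin S$.

\begin{proposition}
If $S$ is thick and $X^ku_z\in P$ for all $k\geq0$, then $z\notin\supp W(S)$.
\end{proposition}

This implies Theorem~\ref{th:reach}. Indeed, for $z\in\supp W(S)$ some time derivative of $\psi_z$ at $t=0$ is then a nonzero polynomial in $\psi(0)\in\C^S$ and its conjugate. It is nonzero almost everywhere, and for such data the analytic function $\psi_z(t)$ has only isolated zeros. There are countably many sites $z$.

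We now fix $z$ as in the Proposition. Note that $z\notin S$.

\subsection{A strongly excited bond}

Let $\{1,2\}$ be the bond in the definition of thickness, and $J=H_{12}\neq0$. Let $H'$ be the restriction of $H$ to $\Gamma'=\Gamma\setminus\{1,2\}$, and let $X'$ be the derivation~\eqref{eq:X} for $H'$. From now on $u,v$ denote the variables on $\Gamma'$. For $x\in\Gamma'$ put $\alpha_x=H_{x2}$ and $\beta_x=H_{1x}$. For a compact state $\phi$ on $\Gamma'$ write $\phi\cdot u=\sum_x\phi_xu_x$ and
\[
\partial^u_\phi=\sum_x\phi_x\partial_{u_x},\qquad
\partial^v_\phi=\sum_x\phi_x\partial_{v_x}.
\]

Substitute $u_2=a/\epsilon$ and $v_1=b/\epsilon$, where $\epsilon$ is an indeterminate. Then $D:=\epsilon X=D_0+\epsilon D_1+\epsilon^2D_2$, with polynomial derivations $D_j$. The first two act as follows:
\begin{equation}
\begin{array}{c|c|c}
 & D_0 & D_1\\ \hline
a & a^2v_2 & H_{22}a\\
b & -b^2u_1 & -H_{11}b\\
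u_1 & bu_1^2+Ja & H_{11}u_1+\beta\cdot u\\
v_2 & -av_2^2-Jb & -H_{22}v_2-\alpha\cdot v\\
u_x & a\alpha_x & H_{x1}u_1+X'u_x\\
v_x & -b\beta_x & -H_{2x}v_2+X'v_x
\end{array}
\label{eq:table}
\end{equation}
Let $F=\C(a,b,u_1,v_2)$. The $D_j$ extend to $F[u,v]$ by the quotient rule, and $D_0$ restricts to a derivation $\partial$ of $F$. It describes a dimer with one-way hopping, a two-site case of the integrable discrete self-trapping model.~\cite{kuznetsov} Its norm and energy,
\[
\rho=bu_1+av_2,\qquad \eta=\tfrac12(bu_1)^2+\tfrac12(av_2)^2+Jab,
\]
satisfy $\partial\rho=\partial\eta=0$. Put $K=\C(\rho,\eta)$. From Eq.~\eqref{eq:table} one checks that
\begin{equation}
\begin{gathered}
u_1=D_0(1/b),\qquad v_2=-D_0(1/a),\\
D_1\rho=-D_0\textstyle\sum_x u_xv_x,\\
D_1\eta=-D_0\big(b\,\beta\cdot u+a\,\alpha\cdot v+H_{11}bu_1+H_{22}av_2\big),
\end{gathered}
\label{eq:exact}
\end{equation}
where the sum runs over the neighbors of $1$ and $2$ in $\Gamma'$. In contrast, $1$, $a$ and $b$ are not derivatives in $F$.

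\begin{lemma}\label{lem:dimer}
If $f\in F$ and $\partial f=k_0+k_1a+k_2b$ with $k_j\in K$, then all $k_j$ vanish and $f\in K$.
\end{lemma}

\begin{proof}
Put $w=bu_1$, and adjoin $w_1,w_2$ with $w_1+w_2=\rho$ and $w_1w_2=\rho^2/2-\eta$. Then
\[
\partial w=Jab=-(w-w_1)(w-w_2),\qquad \partial b=-wb .
\]
We recover $a$ from the first relation, and then $u_1=w/b$ and $v_2=(\rho-w)/a$. So $F=K(w,b)$, and $\rho,\eta,w,b$ are algebraically independent. Let $\tilde K=\C(w_1,w_2)$, on which $\partial$ vanishes, and set
\[
q_1=\frac{w-w_2}{b},\qquad q_2=\frac{w-w_1}{b}.
\]
Then $F\subseteq\tilde K(q_1,q_2)$, and
\[
\partial q_j=w_jq_j,\qquad b=\frac{w_1-w_2}{q_1-q_2},\qquad a=-\frac{q_1q_2}{J}\,b .
\]
The function $\partial(q_1-q_2)$ does not vanish identically on the line $q_1=q_2$. If $f$ has a pole of order $m\geq1$ along this line, $\partial f$ thus has a pole of order $m+1$. If $f$ has no pole there, neither has $\partial f$. So $\partial f$ cannot have a simple pole along the line, which forces $k_1=k_2=0$.

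Now expand $f$ as an iterated Laurent series in $q_1,q_2$. The derivation multiplies $q_1^iq_2^j$ by $iw_1+jw_2$, which vanishes only for $i=j=0$. Hence $k_0=0$ and $f\in\tilde K$. An element of $K(w,b)$ that is algebraic over $K$ lies in $K$.
\end{proof}

\subsection{Elimination of the bond}

\begin{lemma}\label{lem:ideal}
There is an ideal $\mathfrak b$ of $K[u,v]$ with $u_z\in\mathfrak b\subseteq P$ which is stable under the $K$-linear derivations $\partial^u_\alpha$, $\partial^v_\beta$ and $X'$.
\end{lemma}

\begin{proof}
\emph{Step 1: the limit $\epsilon\to0$.} Let
\[
I=\{f\in F[u,v][\epsilon]:\ D^kf\in P\text{ for all }k\geq0\}.
\]
This is a $D$-stable ideal with $u_z\in I\subseteq P$, and $\epsilon f\in I$ implies $f\in I$. Setting $\epsilon=0$ maps it onto a $D_0$-stable ideal $I_0$ of $F[u,v]$ with $u_z\in I_0\subseteq P$.

Choose linear forms $\xi(u)$ and $\zeta(v)$ with $\partial^u_\alpha\xi=\partial^v_\beta\zeta=1$. If $\alpha$ or $\beta$ is zero, omit the corresponding form throughout. Let $\mathcal A=F[\xi,\zeta]$, and let $\mathcal C$ be the common kernel of $\partial^u_\alpha$ and $\partial^v_\beta$ in $K[u,v]$. A linear change of variables gives
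\[
F[u,v]=\mathcal A\otimes_K\mathcal C .
\]
The derivation $D_0$ vanishes on $\mathcal C$. On $\mathcal A$ it equals $\partial+a\partial_\xi-b\partial_\zeta$, with $\partial$ acting on coefficients.

\emph{Step 2: if $f\in\mathcal A$ and $D_0f\in K[\xi,\zeta]$, then $f\in K$.} Let $f$ have degree $m$ and homogeneous parts $f_j$. The degree $m$ part of $D_0f$ is $\partial f_m$, so Lemma~\ref{lem:dimer} gives $f_m\in K[\xi,\zeta]$. If $m\geq1$, the next part is
\[
\partial f_{m-1}+a\,\partial_\xi f_m-b\,\partial_\zeta f_m\in K[\xi,\zeta].
\]
Lemma~\ref{lem:dimer}, applied to each coefficient, gives $\partial_\xi f_m=\partial_\zeta f_m=0$. This is impossible, so $m=0$.

It follows that every nonzero $D_0$-stable ideal of $\mathcal A$ contains $1$. Indeed, take in it a monic $f$ with the least leading monomial in the graded lexicographic order. All monomials of $D_0f$ are smaller, so $D_0f=0$ and $f=1$.

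\emph{Step 3: $I_0=\mathcal A\otimes\mathfrak a$, where $\mathfrak a=I_0\cap\mathcal C$.} We use a standard argument of differential Galois theory.~\cite{vanderput} Suppose that the image of $I_0$ in $\mathcal A\otimes(\mathcal C/\mathfrak a)$ is nonzero. Take in it a nonzero element $\sum_{i=1}^mf_i\otimes c_i$ with $m$ minimal, so that the $c_i$ are linearly independent over $K$. For these fixed $c_i$, the possible first coefficients form a nonzero $D_0$-stable ideal of $\mathcal A$. We may therefore take $f_1=1$. Applying $D_0$ gives an element with fewer terms, which must vanish. By Step 2 all $f_i$ lie in $K$. The element then has a representative in $I_0\cap\mathcal C=\mathfrak a$, so it is zero, a contradiction.

\emph{Step 4: the next order in $\epsilon$.} Let $c\in\mathfrak a$, and choose $c+\epsilon c_1+\dots\in I$. Apply $D$, use $D_0c=0$ and divide by $\epsilon$. This gives $D_0c_1+D_1c\in I_0$. By Eq.~\eqref{eq:table},
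\begin{align*}
D_1c=X'c&+u_1\sum_xH_{x1}\partial_{u_x}c-v_2\sum_xH_{2x}\partial_{v_x}c\\
&+(D_1\rho)\,\partial_\rho c+(D_1\eta)\,\partial_\eta c .
\end{align*}
All partial derivatives of $c$ lie in $\mathcal C$ and are annihilated by $D_0$. By Eq.~\eqref{eq:exact}, each term after $X'c$ is therefore in the image of $D_0$. Hence
\[
X'c\equiv D_0f\pmod{I_0}
\]
for some $f\in\mathcal A\otimes\mathcal C$. Expand this congruence in a $K$-basis of $\mathcal C/\mathfrak a$, using Step 3. The coefficients on the left lie in $K[\xi,\zeta]$, and those on the right lie in $D_0\mathcal A$. By Step 2 they vanish. So $X'c$ belongs to
\[
\mathfrak b:=K[\xi,\zeta]\otimes\mathfrak a=I_0\cap K[u,v].
\]
This ideal is generated by $\mathfrak a$, so it is stable under all three derivations. It contains $u_z$ and lies in $P$.
\end{proof}

\subsection{Commutators}

The last part follows the saturation method of geometric control theory, in which commutators of constant vector fields with a polynomial one produce new constant fields.~\cite{jurdjevic,sarychev}

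We first replace $\mathfrak b$ by a prime ideal. For a prime $\mathfrak q$ and a derivation $Y$, the largest $Y$-stable ideal in $\mathfrak q$ is the kernel of the homomorphism $f\mapsto\sum_k(Y^kf\bmod\mathfrak q)\,t^k/k!$. The target is a power series ring over a domain, so this kernel is prime. Start from $P$ and apply this operation repeatedly, cycling through the three derivations of Lemma~\ref{lem:ideal}. The intersection $\mathfrak p$ of the resulting decreasing chain is prime, is stable under all three, and satisfies $\mathfrak b\subseteq\mathfrak p\subseteq P$.

Let $\g$ be the set of $K$-linear derivations of $K[u,v]$ that preserve $\mathfrak p$. It contains $X'$, $\partial^u_\alpha$ and $\partial^v_\beta$. It is closed under sums, commutators and multiplication by polynomials. Since $\mathfrak p$ is prime,
\begin{equation}
fY\in\g,\quad f\notin P\quad\Longrightarrow\quad Y\in\g .
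\label{eq:divide}
\end{equation}
Let $S'=S\setminus\{1,2\}$. Call a site $y$ \emph{$u$-free} if $\partial_{u_y}\in\g$, and \emph{$v$-free} if $\partial_{v_y}\in\g$. Exchanging $u$ with $v$ and $H'$ with its transpose changes only the sign of $X'$. Each of the claims (a)--(c) therefore has a mirror version.

\medskip
(a) \emph{If $\partial^v_\phi\in\g$, then every $y\in S'\cap\supp\phi$ is $v$-free.}

Put $Z_k=\sum_x\phi_x(\phi_xu_x)^k\partial_{v_x}$, so that $Z_0=\partial^v_\phi$. We have
\begin{gather*}
[Z_0,X']=\sum_x\phi_x\big(u_x^2\partial_{u_x}-2u_xv_x\partial_{v_x}\big)-\partial^v_{H'^T\phi},\\
\big[[Z_0,X'],Z_k\big]=(k+2)Z_{k+1}.
\end{gather*}
Thus all $Z_k$ lie in $\g$. Let $\pi(t)=\sum_k\pi_kt^k$ be the product of the factors $t-\phi_xu_x$ over $x\in\supp\phi\setminus\{y\}$. Then $\sum_k\pi_kZ_k=\phi_y\pi(\phi_yu_y)\partial_{v_y}$. The prefactor is not in $P$ because $y\in S$. Now use Eq.~\eqref{eq:divide}.

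\medskip
(b) \emph{If $y\in S'$ is $v$-free, its neighbors in $S'$ are $u$-free.}

Terms along $\partial_{v_y}$ may be dropped from elements of $\g$. Dropping them from $[\partial_{v_y},X']$ gives
\[
Y=u_y^2\partial_{u_y}-\sum_{x\neq y}H_{yx}\partial_{v_x}\in\g .
\]
Dropping them from $X'-v_yY$ gives
\[
Z=(H'u)_y\partial_{u_y}+X''+u_y\sum_{x\neq y}H_{xy}\partial_{u_x}\in\g ,
\]
where $X''$ is the derivation~\eqref{eq:X} on $\Gamma'\setminus\{y\}$. Three commutators with $Y$ annihilate the first term, because three commutators with $u^2\partial_u$ annihilate $\partial_u$ and $u\partial_u$. They annihilate $X''$ because it has degree two in $v$. Hence
\[
[Y,[Y,[Y,Z]]]=6u_y^4\sum_{x\neq y}H_{xy}\partial_{u_x}.
\]
The claim follows from Eq.~\eqref{eq:divide} and the mirror of (a).

\medskip
(c) \emph{If $y\in S'$ is $v$-free and has two distinct neighbors $x,x'\in S'$, then $x'$ is $v$-free.}

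By (b), $x$ is $u$-free. So $\g$ contains the mirror field $\tilde Y=v_x^2\partial_{v_x}-\sum_{r\neq x}H_{rx}\partial_{u_r}$. With $G=u_y\partial_{u_y}-v_x\partial_{v_x}$ we find
\[
[Y,\tilde Y]=2H_{yx}G,\qquad [G,Y]-Y=\sum_{r\neq x,y}H_{yr}\partial_{v_r}.
\]
The last field thus lies in $\g$, and (a) applies.

\medskip
(d) \emph{The space $T$ of compact states $\phi$ on $\Gamma'$ with $\partial^u_\phi,\partial^v_{\phi^*}\in\g$ is a cage for $H'$.}

The identity $[\partial^u_\phi,[\partial^u_\phi,[\partial^v_{\phi^*},X']]]=2\partial^u_{N(\phi)}$ and its mirror give $N(T)\subseteq T$. By Lemma~\ref{lem:blocks} it remains to show that $H'e\in T$ for homogeneous $e\in T$. By the proof of (a) and its mirror, $\g$ contains
\[
Y_1=\sum_x(e_x^*)^2u_x\partial_{v_x},\qquad Y_2=\sum_xe_x^3v_x^2\partial_{u_x}.
\]
Since $|e_x|=1$ on the support of $e$,
\begin{align*}
[Y_1,Y_2]&=\sum_xe_x\big(2u_xv_x\partial_{u_x}-v_x^2\partial_{v_x}\big)\\
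&=[\partial^u_e,X']-\partial^u_{H'e}.
\end{align*}
So $\partial^u_{H'e}\in\g$. The mirror computation gives $\partial^v_{H'^Te^*}\in\g$, and $H'^Te^*=(H'e)^*$ by Hermiticity.

\medskip
We can now prove the Proposition. Since $S$ is connected, each connected component of $S'$ meets $\supp\alpha$ or $\supp\beta$. By (a), (b) and their mirrors, every site of $S'$ is $u$-free or $v$-free. A component with at least three sites has a site with two neighbors in it. By (b) and (c), or their mirrors, it has a site that is both $u$-free and $v$-free. By (b) and its mirror this property spreads, so $\delta_x\in T$ throughout the component.

Let $S_0$ be the union of the remaining components, which have at most two sites each. They lie within distance two of the bond. By thickness all their neighbors lie in $S$, so they are entire components of $\Gamma'$. The states of $T$ that vanish on $S_0$ therefore form a cage $T_0$ for $H'$. Put
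\[
W=T_0\oplus\C^{S_0\cup\{1,2\}} .
\]
This space contains $\C^S$ and is preserved by $N$. It is preserved by $H$, because $H\delta_1,H\delta_2\in\C^S$, and on states on $\Gamma'$ the operators $H$ and $H'$ differ only by amplitudes on the sites $1,2$. Hence $W(S)\subseteq W$.

Finally, for $\phi\in T$ the number $\phi_z=\partial^u_\phi u_z$ lies in the proper ideal $\mathfrak p$, so it is zero. Thus $z\notin\supp W$. \hfill$\square$

\section{Classification of two band networks}
\label{app:two}

We prove the necessity in Theorem~\ref{th:two}. Let the lattice be connected and have nonlinear caging. By Theorem~\ref{th:criterion}, finite sets have finite cages and both bands are flat. So $H=E_0+Q$, where the Bloch matrix of $Q$ has zero trace and constant determinant. We say that a cage contains a cell if it contains all states on that cell.

\subsection{A confining direction}

For a unit vector $\theta\in\mathbb R^d$, let $W_\theta$ be the cage of the cells with $\theta\cdot n\leq0$. We claim that some $W_\theta$ does not contain every cell. The argument is modeled on the use of stable directions in bootstrap percolation.~\cite{bollobas}

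Suppose otherwise. The cage of a set is the union of the cages of its finite subsets. After a translation we thus find, for each $\theta$, a finite set of cells $A\subseteq\{\theta\cdot m\leq-2\}$ whose cage contains the cell $0$. For all $\theta'$ near $\theta$ we have $\theta'\cdot m\leq-1$ on $A$. By compactness, finitely many such sets serve all directions. Let $r_0\geq1$ bound $|m|$ on them.

For $|n|\geq r_0^2$, take the set $A$ that serves $n/|n|$. For $m\in A$,
\[
|n+m|^2\leq|n|^2-2|n|+r_0^2\leq(|n|-\tfrac12)^2 .
\]
So a cage that contains the ball of radius $L\geq r_0^2$ also contains the ball of radius $L+\frac12$. The cage of a large ball is then infinite, a contradiction.

\subsection{Decomposition into layers}

Fix such a direction and put $W=W_\theta$. Translations by $t$ with $\theta\cdot t\leq0$ map $W$ into itself.

No block of $W$ contains both $x$ and $x+t$ with $t\neq0$. Otherwise we may assume $\theta\cdot t\geq0$, and $\psi_{x+t}=\kappa\psi_x$ holds on $W$ with $|\kappa|=1$. Applying this to the translates of $\psi$ by $-t,-2t,\dots$ gives $\psi_{x+kt}=\kappa^k\psi_x$ for all $k\geq0$, contrary to compactness.

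If all blocks were single sites, invariance under $H$ and connectedness would put every cell in $W$. So some block consists of one $a$ site and one $b$ site. Shift the labels and the phase of the $b$ sites so that its state is proportional to $p_m$ for some $m$.

By translation, $p_n\in W$ when $\theta\cdot n\leq\theta\cdot m$, and all states in $W$ have equal amplitudes on $a_n$ and $b_n$ when $\theta\cdot n\geq\theta\cdot m$. Blocks have at most two sites, so
\[
W=\operatorname{span}\{p_n:n\in\mathcal P\}\oplus\operatorname{span}\{f_n:n\in\mathcal F\}.
\]
Both sets are nonempty and closed under adding any $t$ with $\theta\cdot t\leq0$, and $m\notin\mathcal F$. Write
\begin{align*}
Qp_n&=\sum_t\big(R_tp_{n+t}+G_tf_{n+t}\big),\\
Qf_n&=\sum_t\big(G_t^*p_{n-t}-R_tf_{n+t}\big),
\end{align*}
with $R_{-t}=R_t^*$. The Fourier transforms satisfy
\begin{equation}
R(k)^2+|G(k)|^2=\text{const}.
\label{eq:flat}
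\end{equation}
If $G=0$, then $R$ is constant and the cells decouple. So $G\neq0$.

Whenever $G_s\neq0$, invariance of $W$ gives $\mathcal P+s\subseteq\mathcal F$ and $\mathcal F-s\subseteq\mathcal P$. In particular $\mathcal P\neq\Z^d$, so $\mathcal P+t\subseteq\mathcal P$ is possible only for $\theta\cdot t\leq0$. This inclusion holds for $\pm t$ when $R_t\neq0$, and for $t=\pm(s-s')$ when $G_s,G_{s'}\neq0$. Hence there is a number $\sigma$ such that
\[
R_t\neq0\Rightarrow\theta\cdot t=0,\qquad G_s\neq0\Rightarrow\theta\cdot s=\sigma .
\]
By connectedness $\theta\cdot\Z^d=\sigma\Z$, and so $\sigma\neq0$. Call the cells with $\theta\cdot n=j\sigma$ \emph{row} $j$. Let \emph{layer} $j$ be spanned by the $p$ modes of row $j$ and the $f$ modes of row $j+1$. Each layer is invariant under $Q$.

\subsection{No hopping within a row}

The map that changes the sign of one layer is a signed permutation of sites within cells. It commutes with $H$ and $N$, and so preserves the finite cage $V$ of the cell $0$. Hence $V$ is the sum of its intersections $V_j$ with the layers.

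Let $\Omega$ be the set of cells $n$ in row $0$ for which some $\psi\in V_0$ has a nonzero $p_n$ component and some $\chi\in V_{-1}$ has a nonzero $f_n$ component. It is finite and contains $0$.

Suppose that $R$ is not constant. Choose a real linear form $\lambda$ that is injective on $\Z^d$. Let $n$ maximize $\lambda$ on $\Omega$, and let $t$ maximize $\lambda$ among the vectors with $R_t\neq0$. Then $\lambda(t)>0$.

Take $\psi,\chi$ as in the definition of $n\in\Omega$. They overlap only in row $0$, where each has equal moduli on the two sites of every cell. So $\psi|\chi|^2\in V_0$ is a combination of $p$ modes, and $\chi|\psi|^2\in V_{-1}$ is a combination of $f$ modes. Both are supported in $\Omega$ and are nonzero at $n$. By the choice of $n$ and $t$, exactly one nonzero term contributes to the $p_{n+t}$ component of $Q(\psi|\chi|^2)$. The same holds for the $f_{n+t}$ component of $Q(\chi|\psi|^2)$. Hence $n+t\in\Omega$, which contradicts the choice of $n$.

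Thus $R$ equals a constant $\mu$. By Eq.~\eqref{eq:flat} the trigonometric polynomial $G$ has constant modulus. It therefore has a single nonzero coefficient $G_s=J$, since otherwise its two extreme terms would give an uncancelled harmonic in $|G|^2$. By connectedness $s$ generates $\Z^d$, so $d=1$ and $s=\pm1$. This is Eq.~\eqref{eq:ladder}. \hfill$\square$

\end{document}
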